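\documentclass[12pt]{amsart}
\usepackage{geometry,amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{thmA}{Main Theorem A}
\newtheorem*{thmAA}{Theorem AA}
\newtheorem*{thmB}{Main Theorem B}
\newtheorem*{thmBB}{Theorem BB}
\numberwithin{equation}{section}

\begin{document}

\title[Homotopies of curves on a Riemannian surface]{Homotopies of curves on a Riemannian surface: the optimal logarithmic term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a compact Riemannian surface of any topological type, with diameter $d$ and area $A$. We prove that any two homotopic curves of length $\le L$ on $M$ are homotopic through curves of length $\le L+d\max\{0,\log_{1+\sqrt3}(A/d^2)\}+130d$. Apart from the number $130$ this estimate is optimal, even for contractions of the boundary of a disc. It extends a theorem of Liokumovich, Nabutovsky and Rotman to all curves on all surfaces and determines the sharp constant in that theorem. We also find, up to an error $O(d)$, the largest diastole of a $2$-sphere of diameter $\le d$ and area $\le A$.
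\end{abstract}

\maketitle

\section{Main results}

Let $D$ be a Riemannian $2$-disc. How long must a loop become while $\partial D$ is being contracted to a point? M.~Gromov \cite{Gr} asked for a bound in terms of the length $|\partial D|$ and the diameter. S.~Frankel and M.~Katz \cite{FK} showed that there is none, and proposed to take the area into account.

Their problem was solved by Y.~Liokumovich, A.~Nabutovsky and R.~Rotman \cite{LNR}. The \emph{homotopy excess} $exc(D)$ is the infimum of $x$ such that $\partial D$ contracts to each $p\in\partial D$ through loops based at $p$ of length $\le|\partial D|+x$. Its supremum over discs of diameter $\le d$ and area $\le A$ is denoted by $exc(d,A)$. The main theorem of \cite{LNR} states that
\begin{equation}\label{old}
exc(d,A)\le 200\,d\max\{1,\ln(\sqrt A/d)\}.
\end{equation}
As $\sqrt A/d\to\infty$, that paper places the best coefficient of $d\ln(\sqrt A/d)$ between $0.788$ and $29.6$. It also shows that $\partial D$ contracts to each of its points through based loops of length at most
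\begin{equation}\label{base}
2|\partial D|+686\sqrt{Area(D)}+2\,diam(D).
\end{equation}
From this P.~Papasoglu \cite{P} derived the bound $exc(d,A)\le 2d+1000\sqrt A$, which is asymptotically sharp for thin discs. Logarithmic bounds in discrete settings are due to S.~Gersten and T.~Riley \cite{GR} and to S.~Har-Peled, A.~Nayyeri, M.~Salavatipour and A.~Sidiropoulos \cite{HNSS}.

We find the exact logarithmic term in \eqref{old}, and we remove all assumptions on the topology of the surface and on the curve. Throughout the paper
$$\lambda=1+\sqrt3,\qquad \Lambda=\Lambda(d,A)=\max\{0,\log_\lambda(A/d^2)\}.$$

\begin{thmA}
Let $M$ be a compact connected Riemannian surface, orientable or not, with or without boundary, of diameter $\le d$ and area $\le A$. Let $\alpha,\beta$ be two paths homotopic with fixed endpoints, or two freely homotopic closed curves. Then they are connected by a homotopy of the same kind through curves of length at most
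$$\max\{|\alpha|,|\beta|\}+(\Lambda+130)d.$$
If $M$ is a disc or a sphere, $130$ can be replaced by $50$.
\end{thmA}

The curves need not be simple, and the estimate does not involve the genus. It is already optimal for boundaries of discs:

\begin{thmAA}
For all $d,A>0$ we have $(\Lambda-2)d\le exc(d,A)\le(\Lambda+50)d$. In particular,
$$\lim_{\sqrt A/d\to\infty}\frac{exc(d,A)}{d\ln(\sqrt A/d)}=\frac{2}{\ln(1+\sqrt3)}=1.9899\ldots$$
\end{thmAA}

Now let $M$ be a Riemannian $2$-sphere. A \emph{sweep-out} is a family of loops that begins and ends with constant loops and defines a map $S^2\to M$ of degree $\pm1$. The \emph{diastole} $dias(M)$ is the infimum, over all sweep-outs, of the maximal length of a loop. If we admit only loops based at $p$ and then take the supremum over $p\in M$, we get $Bdias(M)\ge dias(M)$. Neither quantity is bounded in terms of the diameter alone \cite{L}. Estimates analogous to \eqref{old}, with the same gap between $0.788$ and $29.6$, are proved in \cite{LNR}. We close this gap too.

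\begin{thmB}
Every Riemannian $2$-sphere $M$ of diameter $\le d$ and area $\le A$ satisfies $Bdias(M)\le(\Lambda+50)d$.
\end{thmB}

\begin{thmBB}
For all $d,A>0$ there is a Riemannian $2$-sphere $M$ of diameter $\le d$ and area $\le A$ with $dias(M)\ge(\Lambda-2)d$.
\end{thmBB}

We have not optimized the additive constants. For very thin discs the bound of Papasoglu remains better than ours.

The paper is organized as follows. In Section 2 we cut a disc by short chords that form a binary tree. A path is then encoded by the word listing its chords. In Section 3 we show how to pass over a tree of weight $\mu$ using words with $\log_\lambda\mu+O(1)$ letters. The number $\lambda$ appears as the root of $\lambda^2=2\lambda+2$. This problem is closely related to drawing plane trees with small height, and our induction hypothesis is a version of the ``exposed'' drawings used in \cite{S,BB,OP}. In Section 4 we turn words into homotopies. The obvious chords have length up to $2d$, but three slits make all of them shorter than $d$.

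Sections 5 and 6 reduce an arbitrary homotopy to contractions of short embedded digons. We cut the universal cover first along minimizing lines and then along minimizing arcs. There are only two rounds of cutting, whatever the genus, and each costs $O(d)$. Section 7 contains the lower bounds. As in \cite{FK,L,LNR}, the examples are built around a large tree. In place of a complete binary or ternary tree we use one whose size obeys the recursion of Section 3.

\section{Subdivision by short chords}

All curves are piecewise smooth, and homotopies of paths fix the endpoints. We write $\bar\gamma$ for $\gamma$ traversed backwards. A subpath $\gamma*\bar\gamma$ can be inserted or removed by a homotopy along which the length is monotone. The \emph{inradius} of a surface is the largest distance from one of its points to the boundary.

Discs may have corners. If a disc $D$ has inradius $<w/2$, then $diam(D)<w+|\partial D|/2$. Rounding off the corners and applying \eqref{base}, we can contract $\partial D$ to any of its points through based loops of length at most
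\begin{equation}\label{base2}
3|\partial D|+686\sqrt{Area(D)}+2w.
\end{equation}

The next construction is standard (compare \cite{GR,HNSS}). Let $N$ be a compact surface with non-empty boundary and inradius $<w/2$. Take a fine triangulation whose $1$-skeleton contains almost shortest paths from the points of a fine net to $\partial N$. Choose shortest edge paths $P_x$ from the vertices $x$ to $\partial N$ so that their union is a forest, each component of which meets $\partial N$ in one vertex. We may assume that $|P_x|<w/2$ and that, for every edge $xy$, the \emph{chord} $\bar P_x*xy*P_y$ has length $<w$. Cutting $N$ along the forest gives a surface $N'$ homeomorphic to $N$ and triangulated without interior vertices.

Let $N=D$ be a disc, and let a prescribed point $p\in\partial D$ be a vertex. Then $N'$ is a triangulated polygon $x_0x_1\ldots x_m$, numbered so that $x_0x_m$ is an edge of $\partial D$ and $x_0=p$. The sides and diagonals $v=x_ix_j$, $i<j$, are the nodes of a binary tree with root $x_0x_m$. If $j>i+1$, there is a triangle $x_ix_kx_j$ with $i<k<j$, and the children of $v$ are $v'=x_ix_k$ and $v''=x_kx_j$.

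Let $c_v$ be the chord of $v$. Let $a_v$ be the arc of $\partial D$, possibly constant, that has the same endpoints and does not contain the root edge. Let $D_v\subset D$ be the union of the triangles of $x_i\ldots x_j$. These objects have the following properties.

\smallskip
(a) We have $a_v=a_{v'}*a_{v''}$. The chord of a side of a triangle is homotopic to the concatenation of the suitably oriented chords of the other two sides: we cross the triangle and insert some $P_x*\bar P_x$.

(b) If $v$ is a leaf, then $c_v$ equals $a_v$ up to backtracking. Otherwise $D_v$ is a disc. Unless $v$ is a leaf, the loop $c_v*\bar a_v$ is $\partial D_v$, possibly with a tail traversed back and forth. (The tail occurs when the two forest paths merge.)
\smallskip

Crossing a triangle temporarily adds to the length an amount that tends to zero with the mesh. We omit these amounts, since the final inequalities have room to spare.

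\section{Passing over a weighted tree}

Consider a finite rooted tree in which every node $v$ other than a leaf has two children $v',v''$. Suppose that the nodes have weights $\mu(v)\ge0$ with $\mu(v)\ge\mu(v')+\mu(v'')$. Call $v$ \emph{light} if $\mu(v)<1$, and assume that all leaves are light. A node is \emph{below} $v$ if it is $v$ or a descendant of $v$.

A \emph{word} is a finite sequence of letters $v^{\pm1}$; no cancellation is performed. For letters $x,y,z$ we call $x=yz$ a \emph{relation} if $x^{-1}yz$ is a cyclic permutation of some $v^{-1}v'v''$ or of its inverse. A \emph{move} either replaces one side of a relation by the other, or inserts or deletes a light letter. Put $e_j=\lambda^{j-4}$, so that
$$e_j=2e_{j-1}+2e_{j-2}.$$
The only \emph{$0$-word} is the empty word $\emptyset$. A \emph{$j$-word} is obtained from a $(j-1)$-word by adding at most one letter, at the beginning or at the end, provided that all letters of the result lie below one node of weight $<e_{j+3}$. We write $U\sim_jV$ if $U$ and $V$ are connected by moves through $j$-words. These notions are invariant under inversion of words.

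\begin{lemma}\label{words}
If $j\ge2$ and $\mu(v)<2e_{j-1}$, then $v\sim_j\emptyset$.
\end{lemma}

\begin{proof}
For a letter $x$, a \emph{left $x$-step} changes a word $W$ into $xW$, or $x^{-1}W$ into $W$. A \emph{right $x$-step} changes $W$ into $Wx$, or $Wx^{-1}$ into $W$. A \emph{$j$-run} is a sequence of $j$-words from $\emptyset$ to $\emptyset$ in which consecutive words differ by moves, except for the steps that we list. These steps may occur in any order. We will prove the following by induction on $h\ge1$.

\smallskip
$(E_h)$ \emph{If $\mu(v)<e_h$, there is an $h$-run with one left $v$-step, all letters of which lie below $v$.}
\smallskip

By reversing the run, inverting its words, or both, we can replace this step by a left or right $v^{\pm1}$-step of our choice.

Our basic operation is \emph{attaching a letter} to a run. Suppose that a $(j-1)$-run has a left $x$-step and that $m=m'x$ is a relation. Write $m$ at the beginning of every word before this step, and $m'$ at the beginning of every word after it. The step becomes a move, and we get a sequence from $m$ to $m'$, denoted by $m\Rightarrow m'$. A right step of the run remains a right step. Symmetrically, a right $x$-step and a relation $m=xm'$ give a sequence $m\Rightarrow m'$ in which a left step survives. The new words are $j$-words if their letters lie below a node of weight $<e_{j+3}$. This will hold in each application.

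Let $b$ be below $a$. The \emph{side nodes} of $(a,b)$ are the siblings of the nodes, other than $a$, on the path from $a$ to $b$. Their total weight $t(a,b)$ is at most $\mu(a)-\mu(b)$. Assume $(E_{j-1})$. Attaching a letter to the run of each side node in turn, we obtain:

\smallskip
(i) \emph{If $\mu(a)<e_{j+3}$ and all side nodes of $(a,b)$ have weight $<e_{j-1}$, then $a\sim_jb$.}
\smallskip

If we descend from $a$ to a leaf, always choosing a heavier child, every side node has weight $\le\mu(a)/2$. The leaf can be deleted. Hence:

\smallskip
(ii) \emph{If $\mu(a)<2e_{j-1}$, then $a\sim_j\emptyset$.}
\smallskip

Both (i) and (ii) use only letters below $a$. As (ii) is the lemma, it remains to prove $(E_h)$. For $h\le4$ the node $v$ is light, and $\emptyset,v,\emptyset$ is the required run. Let $h\ge5$ and $\mu(v)<e_h$. By induction, (i) and (ii) hold for $2\le j\le h$.

\smallskip
\textbf{Claim.} \emph{Let $k\in\{1,2,3\}$ and $j=h-k$. Let $a$ be below $v$ and $b$ below $a$. If $t(a,b)<\frac{5-k}2e_{j-1}$, there is a $j$-run with one left $a$-step and one right $b^{-1}$-step, all letters of which lie below $a$.}
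\smallskip

We argue by downward induction on $k$. Note that $\mu(a)<e_h\le e_{j+3}$. If all side nodes have weight $<e_{j-1}$, use $\emptyset\to a\sim_jb\to\emptyset$, where the arrows denote steps. This settles $k=3$.

Otherwise $k\le2$, and some side node $z$ has $e_{j-1}\le\mu(z)<2e_{j-1}$. Let $y$ be its parent and $u$ its sibling. Then
$$t(a,y)+t(u,b)<\tfrac{3-k}2e_{j-1}\le e_{j-1}.$$
Thus $a\sim_jy$, $u\sim_jb$ and $z\sim_j\emptyset$. The smaller of $t(a,y)$ and $t(u,b)$ is less than $\frac{(3-k)\lambda}4e_{j-2}<\frac{4-k}2e_{j-2}$. So the Claim for $k+1$ gives a $(j-1)$-run for $(a,y)$ or for $(u,b)$. We attach a letter to it as follows, writing $\sim$ for $\sim_j$:
$$
\begin{array}{c|c|c|l}
\text{run for}&\text{order}&\text{relation used}&\text{resulting $j$-run}\\ \hline
(a,y)&y=uz&z^{-1}=y^{-1}u&\emptyset\sim z^{-1}\Rightarrow u\sim b\to\emptyset\\
(a,y)&y=zu&u^{-1}=y^{-1}z&\emptyset\to b^{-1}\sim u^{-1}\Rightarrow z\sim\emptyset\\
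(u,b)&y=zu&y=zu&\emptyset\to a\sim y\Rightarrow z\sim\emptyset\\
(u,b)&y=uz&z^{-1}=y^{-1}u&\emptyset\sim z^{-1}\Rightarrow y^{-1}\sim a^{-1}\to\emptyset
\end{array}
$$
In each row one required step is displayed and the other survives inside $\Rightarrow$. This proves the Claim.

Suppose that no node below $v$ has two children of weight $\ge e_{h-1}$. Descending through heavier children and using (i), we get the run $\emptyset\to v\sim_h\emptyset$. Otherwise let $b$ be such a node. Its children have weight $<e_h-e_{h-1}<2e_{h-1}$, so $b'\sim_h\emptyset$ and $b''\sim_h\emptyset$. Moreover,
$$t(v,b)<e_h-2e_{h-1}=2e_{h-2}.$$
The Claim with $k=1$ gives an $(h-1)$-run for $(v,b)$. The relation $(b'')^{-1}=b^{-1}b'$ turns it into $\emptyset\sim_h(b'')^{-1}\Rightarrow b'\sim_h\emptyset$. The only remaining step is a left $v$-step, which proves $(E_h)$.
\end{proof}

\section{Contracting discs with short boundaries}

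\begin{proposition}\label{inradius}
Let $D$ be a Riemannian disc of area $\le A$ and inradius $<w/2$. Suppose that $|\partial D|\le2^kw$ for an integer $k\ge0$. Then $\partial D$ contracts to any of its points through based loops of length $\le|\partial D|+(\Lambda(w,A)+34+k)w$.
\end{proposition}

\begin{proof}
Use the tree of Section 2 and put $E=(\Lambda(w,A)+33.5)w$.

\textbf{Step 1.} \emph{If $|a_r|\le w$, then $c_r$ is homotopic to $a_r$ through paths of length $\le E$.}

Let $Q=343^2\lambda^{\Lambda(w,A)}$, and give the nodes below $r$ the weights
$$\mu(v)=343^2\,Area(D_v)/w^2+Q|a_v|/w.$$
Then $\mu(r)\le2Q$, and all leaves are light if the triangulation is fine. Choose $h$ with $e_{h-2}\le Q<e_{h-1}$. Then $h\le6+\log_\lambda Q<\Lambda(w,A)+17.7$, and $r\sim_h\emptyset$ by Lemma \ref{words}.

To a word $W$ assign a path $\pi(W)$ with the endpoints of $a_r$. It runs through $c_v$ for each letter $v$ and through $\bar c_v$ for each letter $v^{-1}$. The gaps before, between and after these chords are filled with subarcs of $a_r$. Thus $\pi(r)=c_r$ and $\pi(\emptyset)=a_r$.

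The two outer gaps have total length $\le2w$. A letter added in forming a $j$-word creates at most one inner gap. This gap lies in some $a_v$ with $\mu(v)<e_{j+3}$, so its length is at most $w\min\{1,\lambda^{j+5-h}\}$. Summing over $j\le h$, we see that every $h$-word satisfies
$$|\pi(W)|\le\Big(h+2+6+\frac1{\lambda-1}\Big)w<(\Lambda(w,A)+26.3)w.$$

A move given by a relation leaves the gaps unchanged and is realized by (a). Suppose that $W'$ is obtained from $W$ by inserting a light letter, say $v$. Then $|a_v|<10^{-5}w$ and $686\sqrt{Area(D_v)}<2w$. By (b) and \eqref{base2}, the loop $c_v*\bar a_v$ contracts through based loops of length $<7.01w$. Insert backtracking into the appropriate gap of $\pi(W)$ to obtain $\pi(W')$ with $a_v$ in place of $c_v$. Then deform $a_v$ to $c_v*\bar a_v*a_v$, and this to $c_v$. The lengths stay below $|\pi(W')|+7.1w<E$. This completes Step 1.

\textbf{Step 2.} \emph{If $|a_v|\le2^iw$, $i\ge0$, then $c_v$ is homotopic to $a_v$ through paths of length $\le|a_v|+E+iw$.}

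Use induction on $i$ and, for fixed $i$, on the number of nodes below $v$. The assertion holds for $i=0$ and for leaves. Otherwise one child, say $v'$, has $|a_{v'}|\le2^{i-1}w$. Deform $c_v$ successively to $c_{v'}*c_{v''}$, $a_{v'}*c_{v''}$ and $a_{v'}*a_{v''}$. The second deformation uses the assertion for $i-1$ and carries along one chord of length $<w$. The third uses the assertion for $i$ and $v''$.

Finally, apply Step 2 to the root. Its chord is a single edge, which together with its arc forms $\partial D$.
\end{proof}

From now until the end of Section 6, $M$ is a compact connected surface of diameter $d_0<d$ and area $\le A$, and $X$ is its universal cover.

\begin{proposition}\label{short}
Let $D\subset X$ be a disc whose interior projects injectively to $M$, and let $|\partial D|\le10d$. Then $\partial D$ contracts to any of its points through based loops of length $\le|\partial D|+(\Lambda+44)d$.
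\end{proposition}

\begin{proof}
The image of the interior of $D$ is not all of $M$, so the inradius of $D$ is at most $d_0$. Apply Section 2 with $w=2d$. Call a node $v$ \emph{deep} if $D_v$ contains a point $o$ at distance $>d_0/2$ from $\partial D_v$. If the root is not deep, apply Proposition \ref{inradius} with $w=d$ and $k=4$.

Otherwise choose a deep node $v$ with no deep child. Let $K$ be the union of the three forest paths issuing from the vertices of the triangle with sides $v,v',v''$. Every point of $D_{v'}$ or $D_{v''}$ is within $d_0/2$ of the boundary of that disc. Every point $z\in D\setminus D_v$ is within $d_0/2$ of $\partial D\cup\partial D_v$. Indeed, suppose not, and join the images of $z$ and $o$ by a shortest path in $M$. Its midpoint has one lift in the interior of $D\setminus D_v$ and another in the interior of $D_v$, contrary to injectivity.

Since the triangle is tiny, all points of $D$ are at distance $<d/2$ from $\partial D\cup K$. Slit $D$ along $K$. The result is a disc of inradius $<d/2$ with boundary of length $\le|\partial D|+6d\le16d$. This boundary is obtained from $\partial D$ by inserting backtracking. Now apply Proposition \ref{inradius} with $w=d$ and $k=4$.
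\end{proof}

\section{Reduction to the case of short digons}

A change of metric with bilipschitz constant arbitrarily close to $1$ makes $M$ a product near $\partial M$. We therefore assume that $\partial M$ is geodesic. For given $\alpha$ and $\beta$, this assumption and the assumption $d_0<d$ cause arbitrarily small errors. They are absorbed because we will prove Main Theorem A with $128$ and $46$ in place of $130$ and $50$, up to an arbitrarily small summand.

Call a closed set $Y\subset X$ \emph{convex} if any two of its points are joined in $Y$ by a minimizing geodesic of $X$. For such $Y$ let $\delta_\ell(Y)$ be the infimum of $E$ with the following property: any two paths $\alpha,\beta$ in $Y$ of length $\le\ell$ with common endpoints are homotopic in $X$ through paths of length $\le\max\{|\alpha|,|\beta|\}+E$. Put $\delta=\delta_\infty$.

Two distinct minimizing geodesics with common endpoints meet only at these endpoints. We call a disc bounded by them a \emph{digon}. The first lemma is a familiar device; see \cite[Section 7]{LNR}.

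\begin{lemma}\label{digon}
In the definition of $\delta_\ell(Y)$ it suffices to consider minimizing geodesics.
\end{lemma}

\begin{proof}
Suppose that $E$ works for minimizing geodesics, and fix $\epsilon>0$. Let $\gamma:[0,1]\to Y$ have length $\le\ell$. Call two paths equivalent if they are homotopic through paths of length $\le|\gamma|+E+\epsilon$. Consider the paths $\sigma_t*\gamma|_{[t,1]}$, where $\sigma_t\subset Y$ is a minimizing geodesic from $\gamma(0)$ to $\gamma(t)$. For fixed $t$ they are all equivalent. If $t_n\to t$, a subsequence of $\sigma_{t_n}$ converges smoothly to some $\sigma_t$. So the equivalence class is locally constant in $t$, and $\gamma$ is equivalent to every $\sigma_1$.
\end{proof}

\begin{lemma}\label{thin}
Suppose that $X$ is not a sphere and that every digon with sides in $Y$ has inradius $<\rho$. Then $\delta(Y)\le4\rho+\delta_{4\rho}(Y)$.
\end{lemma}

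\begin{proof}
Let $\alpha,\beta:[0,l]\to Y$ be the sides of a digon, parametrized by arclength from the vertex $x$. For $0<t<l$, the points of the digon at distance $t$ from $x$ form a compact set that separates the vertices and meets the sides only at $\alpha(t)$ and $\beta(t)$. These two points therefore lie in one component of the set. By connectedness, this component has a point $z$ at distance $<\rho$ from both sides. If $dist(z,\alpha(s))<\rho$, then $|s-t|<\rho$. So $z$ is at distance $<2\rho$ from $\alpha(t)$, and likewise from $\beta(t)$.

Join $\beta(t)$ to $\alpha(t)$ by a minimizing geodesic $\tau_t\subset Y$. Then $\max_t|\tau_t|<4\rho$. For consecutive points $t<t'$ of a fine partition of $[0,l]$, the paths $\tau_t*\alpha|_{[t,t']}$ and $\beta|_{[t,t']}*\tau_{t'}$ have length $\le4\rho$. Deform the first into the second, keeping $\beta|_{[0,t]}$ and $\alpha|_{[t',l]}$ attached. Together these deformations take $\alpha$ to $\beta$, and Lemma \ref{digon} applies.
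\end{proof}

\begin{lemma}\label{cut}
Let a convex simply connected surface $Y\subset X$ be cut into closed \emph{pieces} by a locally finite family of disjoint, properly embedded, convex geodesics, called \emph{walls}. Then the pieces are convex. If $\delta(Z)\le E$ for every piece $Z$ and all walls have length $\le R$, where $R\le\infty$, then $\delta_\ell(Y)\le E+2\min\{\ell,R\}$.
\end{lemma}

\begin{proof}
The pieces and the walls are the vertices and the edges of a tree. A path that leaves a piece can return only through the same wall, so the pieces are convex.

Let $\alpha,\beta$ be minimizing geodesics from $x$ to $y$ of length $\le\ell$. Fix a piece containing $x$ and one containing $y$. Each geodesic splits into finitely many subpaths, possibly constant, that lie in pieces, and so traces a walk between the two fixed pieces. Where the walk turns back, the corresponding subpath has both ends on one wall. Deform it into a minimizing geodesic in that wall, using $\delta(Z)\le E$. Thus we may assume that both geodesics follow the same reduced walk.

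Let them pass its $i$th wall at $a_i$ and $b_i$. Let $\gamma_i$ follow $\beta$ from $x$ to $b_i$, a minimizing geodesic in the wall to $a_i$, and $\alpha$ to $y$. Then
$$|\gamma_i|\le|\alpha|+2\,dist(a_i,b_i)\le|\alpha|+2\min\{\ell,R\}.$$
Consecutive paths in the sequence $\alpha,\gamma_1,\gamma_2,\ldots,\beta$ differ only in subpaths lying in one piece. Apply $\delta(Z)\le E$ to these subpaths, and then Lemma \ref{digon}.
\end{proof}

\section{Proofs of Main Theorems A and B}

\subsection*{Discs and spheres}
Let $P\subset X$ be a convex disc whose interior projects injectively to $M$, or let $P=M$ be a sphere. Given a digon in $P$ with sides $\alpha,\beta$, deform $\alpha$ to $\alpha*\bar\beta*\beta$ and contract $\alpha*\bar\beta$ by Proposition \ref{short}. With Lemma \ref{digon} this gives
\begin{equation}\label{tile}
\delta_\ell(P)\le2\ell+(\Lambda+44)d\qquad(\ell\le5d).
\end{equation}
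If $M$ is a disc or a sphere, its minimizing geodesics are shorter than $d$. So $\delta(M)=\delta_d(M)\le(\Lambda+46)d$. This proves Main Theorem A for these surfaces, since closed curves can be contracted to points. It also proves the upper bound in Theorem AA.

For Main Theorem B, remove from the sphere a tiny disc with a prescribed point $p$ on its boundary. Expand the constant loop $p$ across this disc. Then contract it across the complement by Proposition \ref{short}.

For a general disc $P$ as above, every digon in $P$ has inradius $<d$. Lemma \ref{thin} and \eqref{tile} give
\begin{equation}\label{tile2}
\delta(P)\le(\Lambda+56)d.
\end{equation}

\subsection*{Cutting the surface}
We use the following result of M.~Freedman, J.~Hass and P.~Scott \cite{FHS}, which for the torus goes back to G.~Hedlund \cite{H}. \emph{On a closed surface, a shortest closed curve homotopic to a two-sided non-separating simple curve is a simple geodesic, and its lifts to the universal cover are lines.} A \emph{line} is a complete geodesic all of whose segments are minimizing.

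If $M$ is closed and $\chi(M)\le0$, let $c$ be such a geodesic. If $M$ is a projective plane, let $c$ be a shortest non-contractible closed curve. It is simple, and its preimage is convex, because it is a closed geodesic of length $2|c|$ whose opposite points are at distance $|c|$. In both cases let $N$ be $M$ cut along $c$. The preimage of $c$ cuts $X$ into convex copies of the universal cover $\tilde N$ of $N$. If $\partial M\ne\emptyset$, put $N=M$ and $\tilde N=X$. In all cases $N$ has geodesic boundary and inradius $<d$.

Apply Section 2 to $N$ with $w=2d$. The interior edges of $N'$ are arcs that cut it into triangles. Call such an arc \emph{essential} if its lifts join distinct boundary components of the universal cover. Keep one essential arc in each homotopy class that occurs, where endpoints may slide along the boundary. This gives a system of disjoint simple arcs cutting $N\cong N'$ into discs. Each arc is homotopic to a chord, which has length $<2d$.

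Replace each arc by a shortest arc in its class. Its lifts are shortest paths between two components of $\partial\tilde N$, so they are convex geodesics orthogonal to the boundary. Two distinct lifts can meet only at a single transverse interior point. If they did so and ended on a common boundary component, exchanging their ends would give a shortest path with a corner. If they ended on four distinct components, the two pairs of components would be linked, which is impossible since the original arcs were disjoint. So the new arcs are simple and disjoint. They are isotopic to the old ones and cut $N$ into discs. Lemma \ref{cut} and \eqref{tile2} now give
\begin{equation}\label{N}
\delta(\tilde N)\le(\Lambda+60)d.
\end{equation}

If $\chi(N)<0$, the dual graph of the triangulation of $N'$ still has a trivalent vertex after its hanging trees are removed. The corresponding triangle has three essential sides. In $\tilde N$ the forest paths from its vertices therefore end on three distinct boundary components. Every point of $X$ is within $d_0$ of a lift of this triangle. Hence:

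\smallskip
$(*)$ \emph{If $M$ is closed and $\chi(M)<0$, every open ball of radius $2d$ in $X$ meets three lifts of $c$ that bound the same copy of $\tilde N$.}

\subsection*{Homotopies with fixed endpoints}

\begin{lemma}\label{fat}
If $M$ is closed and $\chi(M)\le0$, every digon in $X$ has inradius $<5d$.
\end{lemma}

\begin{proof}
A minimizing geodesic that has two points on a line is contained in it. Hence a line meets each side of a digon at most once. If it meets the interior, it must cross both sides transversally, and so it separates the vertices $x$ and $y$. Three lifts of $c$ bounding one piece cannot all separate $x$ from $y$. For $\chi(M)<0$ the lemma thus follows from $(*)$.

Let $\chi(M)=0$. Passing to a connected double cover at most doubles the diameter. Indeed, if two points upstairs were more than twice the old diameter apart, the deck translate of their midpoint would be within the old diameter of both. So $X$ covers a torus $X/\mathbb Z^2$ of diameter $<2d$.

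Choose $g\in\mathbb Z^2$ and a path $\sigma$ of length $<2d$ from $y$ to $gx$. Choose a basis of $\mathbb Z^2$ in which $g=(n,0)$. Consider the lifts of a shortest closed geodesic in the class $(1,0)$. None of these lines separates $x$ from $gx$, and one contains $x$ only if it contains $gx$. So each of them that meets the interior of the digon belongs to the finite set $S$ of those meeting $\sigma$.

Suppose that the digon contains an open ball of radius $5d$. Then $S\ne\emptyset$. The torus $X/(\mathbb Z\times2\mathbb Z)$ has diameter $<4d$. So some $g'\in\mathbb Z^2$ with odd second coordinate takes the midpoint of $\sigma$ to within $4d$ of the center of the ball. Then $g'\sigma$ lies in the ball, and $g'S\subset S$. But every orbit of $g'$ on our lines is infinite, a contradiction.
\end{proof}

For closed $M$ with $\chi(M)\le0$, Lemmas \ref{fat}, \ref{thin} and \ref{cut} and inequality \eqref{N} give
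\begin{equation}\label{X}
\delta(X)\le20d+\delta_{20d}(X)\le60d+\delta(\tilde N)\le(\Lambda+120)d.
\end{equation}
For the projective plane $diam(X)<2d$, so $\delta(X)=\delta_{2d}(X)\le4d+\delta(\tilde N)$. If $\partial M\neq\emptyset$, then $X=\tilde N$. So the final bound in \eqref{X} always holds, and Main Theorem A is proved for paths.

\subsection*{Free homotopies}
If $\alpha$ and $\beta$ are contractible, contract both to points. Otherwise let $g\neq1$ be a corresponding deck transformation, and lift a homotopy between them to $C=X/\langle g\rangle$. It suffices to join the lifted curves by a path $\tau$ of length $\le4d$. Indeed, since $\pi_1(C)$ is abelian, $\alpha$ and $\tau*\beta*\bar\tau$ are then homotopic as based loops, and \eqref{X} gives the constant $128$. Let $\tilde\alpha,\tilde\beta\subset X$ be the preimages of the lifted curves.

\textbf{Case 1:} $g$ reverses orientation. The curves have intersection number $1$ modulo $2$ in $C$, so they meet. In the remaining cases $g$ preserves orientation.

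\textbf{Case 2:} $\partial M\ne\emptyset$. The lifted arcs cut $X$ into compact pieces, so $g$ acts on the tree of pieces by a translation along an axis. Both $\tilde\alpha$ and $\tilde\beta$ cross every wall on this axis, and the walls have length $<2d$.

\textbf{Case 3:} $M$ is closed and $\chi(M)=0$. In place of $C$ use the covering torus of diameter $<2d$, whose fundamental group is also abelian.

\textbf{Case 4:} $M$ is closed and $\chi(M)<0$. Take the lifts of $c$ as walls, and make $\alpha$ transverse to $c$. Suppose that an arc of $\alpha$ between consecutive crossings lifts to an arc with both ends on one wall. Using \eqref{X}, deform it into the wall, and push it slightly across. This removes two crossings, and the resulting curve is longer than $\alpha$ by at most an arbitrarily small amount. Repeat this as long as possible, and do the same for $\beta$. Now $\tilde\alpha$ and $\tilde\beta$ cross only walls on the axis of $g$ in the tree of pieces, and no walls if $g$ has no axis.

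Suppose that the curves are more than $4d$ apart in the annulus $C$. The ball of radius $2d$ about the midpoint of a shortest path between them lies in a component $U$ of their complement adjacent to both. Each curve separates the ends of $C$, so $U$ is bounded. By $(*)$, three walls bounding one piece meet the preimage of $U$. Each of them either meets $\tilde\alpha\cup\tilde\beta$ or projects into $U$. In the latter case it covers an essential simple closed curve in $C$ and is $g$-invariant.

If $g$ has an axis, it preserves no wall, so all three walls lie on the axis. This is impossible for three edges at one vertex. If $g$ has no axis, the walls cover three disjoint essential curves in the annulus. Then one of them separates the other two, which is again impossible. This completes the proof of Main Theorem A.\qed

\section{Optimality of the upper bounds. (Proof of Theorems AA and BB.)}

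\subsection*{The trees}
A \emph{planted tree} is a tree with a distinguished leaf, its root. Given planted trees $U,V$, form $(U,V)$ by identifying their roots and attaching there a new edge, whose free end is the new root. Let $S_1$ be an edge, and put
$$S_2=(S_1,S_1),\qquad R_h=(S_h,S_{h-1}),\qquad S_{h+1}=(R_h,R_h)\qquad(h\ge2).$$
The number $n_h$ of leaves of $S_h$ other than the root satisfies $n_1=1$, $n_2=2$ and $n_{h+1}=2n_h+2n_{h-1}$. So $n_h\le\lambda^{h-1}$.

A \emph{drawing} of a tree is a piecewise linear embedding in $S^1\times\mathbb R$ without horizontal segments. Its \emph{width} is the largest number of its points on a horizontal circle that avoids the vertices and the corners. For a connected part $K$ of a drawing, let $B(K)$ be the smallest band $S^1\times[a,b]$ containing $K$. A path \emph{crosses} a band if it meets both boundary circles.

\begin{lemma}\label{draw}
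A drawing of $S_h$ whose root is a highest or a lowest point has width $\ge h$.
\end{lemma}

\begin{proof}
This is clear for $h=1,2$. Assume it up to some $h\ge2$, and consider such a drawing of $S_{h+1}$. We use the induction hypothesis in the following form.

\smallskip
$(**)$ \emph{Let $K$ be a copy of $S_i$ in the drawing, $i\le h$. Suppose that a path $\sigma$ in the drawing, possibly constant, joins the root of $K$ to $\partial B(K)$ and meets $K$ only at the root. Suppose that $j$ further paths in the drawing cross $B(K)$ and have only finitely many points in common with each other and with $K\cup\sigma$. Then the width is at least $i+j$.}
\smallskip

Indeed, stop $\sigma$ when it first reaches $\partial B(K)$, and apply the hypothesis to $K\cup\sigma$.

Let $P$ be the path from the root of $S_{h+1}$ to a point at the opposite extreme height. One of the two copies of $R_h$, with its root edge prolonged if necessary, meets $P$ exactly in its root $q$. It consists of copies $K$ of $S_h$ and $K'$ of $S_{h-1}$ with a common root $k$, and an edge $[k,q]$.

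If $K'\cup[k,q]$ meets $\partial B(K)$, apply $(**)$ to $K$ with the crossing path $P$. So assume that this set lies in the interior of $B(K)$. Let $Q\subset K$ join a lowest and a highest point of $K$. The paths $P$ and $Q$ are disjoint. Each has one end strictly below the band $B'=B(K')$ and the other strictly above it.

Let $J$ be the path in the tree from $q$ to the first point $q'$ of $Q$. It contains $k$ in its interior. If $J$ meets $\partial B'$, apply $(**)$ to $K'$ with the crossing paths $P,Q$. So assume that $J$ lies in the interior of $B'$. Follow $P$ from $q$ in both directions until it first meets $\partial B'$, and call the resulting arc $P'$. Define $Q'\ni q'$ in the same way.

If both ends of $P'$ lie on the same boundary circle, another arc of $P$ crosses $B'$. Then $(**)$ applies to $K'$, with this arc and $Q$ as crossing paths and with $\sigma\subset J\cup P'$. The same holds for $Q'$. In each case so far the width is at least $h+1$.

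In the remaining case $P'$ and $Q'$ both cross $B'$ and cut it into two rectangles. The path $J$ divides one rectangle into an upper and a lower part. The connected set $K'\setminus\{k\}$ lies in one of these parts, so it cannot reach both boundary circles of $B(K')$. This is a contradiction.
\end{proof}

Let $T$ consist of two copies of $S_h$ with their root edges merged into one edge. It has $n=2n_h$ leaves, and its other vertices are trivalent. \emph{Every drawing of $T$ has width $\ge h$.} Indeed, a highest point lies in one copy, and we can prolong the root edge of the other copy to this point.

\subsection*{The metrics}
Embed $T$ in $S^2$. Its dual graph $\Gamma$ is a bouquet of loops at a point $p$, with $n$ monogonal and $n-2$ triangular faces. Give each loop length $1$. Fill each monogon with a round hemisphere. In each triangle join a central point to the three corners by edges of length $1/2$, and fill each of the three resulting cycles of length $2$ with a round hemisphere.

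The equator of each of the latter hemispheres has two opposite points at $p$. So every point of the resulting sphere $M_0$ is within $1/2$ of $p$. A hemisphere with equator of length $l$ has area $l^2/2\pi$, and therefore
$$Area(M_0)\le 13n/2\pi<\lambda^{h+1}.$$
Moreover, \emph{a path in a face with ends on its boundary is at least as long as the shorter boundary arc between these ends.} Indeed, the parts of the path in the hemispheres can be replaced by arcs of the equators. A passage from corner to corner through the central point can then be replaced by a side.

Thicken $\Gamma$ to a very thin ribbon, so that the faces become disjoint smooth closed discs $F_v$, indexed by the vertices of $T$. Then smooth the metric by increasing it slightly. For any $\epsilon>0$ we get a Riemannian sphere $M$ of diameter $\le1+\epsilon$ and area $<\lambda^{h+1}$. It has a length non-increasing map to $M_0$ that collapses the ribbon onto $\Gamma$ and takes each $F_v$ onto its face. We measure arcs of $\partial F_v$ by the lengths of their images.

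\begin{proposition}\label{lower}
$dias(M)\ge h$.
\end{proposition}

\begin{proof}
Let $dias(M)<\ell$. By the monotonicity theorem for sweep-outs \cite[Theorem 1.3]{CCMOR}, there is a diffeomorphism from the round sphere to $M$ that takes all parallels to curves of length $<\ell$. So $M$ has a Morse function $f$ with exactly two critical points and with level curves of length $<\ell$. These properties survive small smooth perturbations of $f$, and we may assume that no critical point lies on any $\partial F_v$. We will construct a drawing of $T$ of width $<\ell$.

First we place the vertices. Consider the regular levels transverse to $\partial F_v$, and the components $\kappa$ of their intersections with $F_v$. These are pairwise disjoint arcs and circles, each cutting $F_v$ into two closed parts. If one part contains more than half of $\partial F_v$, call it $H_\kappa$. Any two such parts share a boundary arc. Finitely many curves $\kappa$ cut $F_v$ into regions forming a tree, in which their parts $H_\kappa$ are pairwise intersecting subtrees. By the Helly property of subtrees and by compactness, all $H_\kappa$ have a common point $z_v$.

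The point $z_v$ is not critical, since it is not enclosed by small level circles. Perturb $f$ by a function that is constant on each $F_v$, so that the values $f(z_v)$ become distinct. This does not change the curves $\kappa$. Embed $T$ dually to the core $\Gamma$ of the ribbon, with vertex set $Z=\{z_v\}$.

Let $\gamma$ be a regular level that avoids $Z$ and is transverse to all $\partial F_v$. If $\gamma\subset F_v$, it is contractible in $M\setminus Z$. Otherwise each of its arcs in $F_v$ is homotopic in $F_v\setminus\{z_v\}$ to a shortest boundary arc with the same ends. So $\gamma$ is homotopic in $M\setminus Z$ to a loop in $\Gamma$ of length $<\ell$. Hence it is homotopic to a curve that crosses $T$ fewer than $\ell$ times.

Choose such levels $\gamma_0,\ldots,\gamma_m$ so that all of $Z$ lies between $\gamma_0$ and $\gamma_m$, with exactly one vertex between consecutive levels. By an isotopy of $T$ fixing $Z$, remove all bigons between its edges and these levels, innermost first. By the bigon criterion \cite[Section 1.2]{FM}, each $\gamma_i$ now meets $T$ fewer than $\ell$ times, and $\gamma_0,\gamma_m$ miss $T$.

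The part of $T$ in the annulus between two consecutive levels consists of a star at the vertex, arcs crossing the annulus, and possibly arcs returning to a boundary circle. Each returning arc cuts off a disc containing the vertex. So these arcs are nested and end on the same circle, as do all legs of the star if such arcs are present. Choose product coordinates on the annulus in which the legs and the crossing arcs are monotone and each returning arc has one turning point. Then no horizontal circle meets $T$ more often than one of the two boundary circles does. Stacking the annuli gives a drawing of width $<\ell$. Hence $\ell>h$.
\end{proof}

\subsection*{Proof of Theorems AA and BB}
The lower bounds are trivial if $\Lambda\le2$. Otherwise take $h=\lfloor\Lambda\rfloor-1>\Lambda-2$, and multiply lengths on $M$ by $d/(1+2\epsilon)$. The diameter is now $<d$ and the area is $<\lambda^{h+1}d^2\le A$. For small $\epsilon$, Proposition \ref{lower} gives $dias(M)>(\Lambda-2)d$. This proves Theorem BB.

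Remove from $M$ a sufficiently small round disc. The remaining disc $D$ has diameter $\le d$. Any contraction of $\partial D$ in $D$, preceded by a family of short loops across the removed disc, is a sweep-out of $M$. So $exc(D)\ge dias(M)-|\partial D|>(\Lambda-2)d$. This proves Theorem AA.\qed

\medskip
\noindent\textbf{Remark.} The same example shows that the logarithmic term in Main Theorem A is optimal on every compact surface $\Sigma$ other than the sphere. Glue to $\partial D$ a tiny copy of $\Sigma$ with a hole. Choose its metric so that the identity of $D$ extends to a length non-increasing map $\Sigma\to M$ taking the new part into the removed disc. Every composition $S^2\to\Sigma\to M$ has degree zero. So every contraction of $\partial D$ in $\Sigma$ again yields a sweep-out of $M$.

\end{document}
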